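\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mk}{\mathfrak k}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p^-}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}{\mathbf r}
\newcommand{\ch}{\mathcal H}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\ext}[1]{{\textstyle\bigwedge}^{#1}}
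\DeclareMathOperator{\wh}{wh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\title[Blocks of the Whittaker category]{A direct computation of the
Whittaker and cuspidal blocks for $\mathfrak{sl}_{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ch_{\one}$ be the category of $\fsl_{n+1}$-modules on which
$e_{01}-1,\dots,e_{0n}-1$ are locally nilpotent with finite dimensional
joint kernel. G.~Liu and Y.~Li described its blocks by transporting the
theorem of Grantcharov and Serganova on cuspidal modules. We give a short
proof that does not use cuspidal modules. In the principal block, the
Whittaker vectors are built from exterior powers of $\C^{n-1}$, and the
defining relations of the minimal nilpotent finite $W$-algebra become the
quiver relations $xy=yx=0$ on the multiplicity spaces. The equivalence with
the cuspidal blocks, and hence the Grantcharov--Serganova theorem, then
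follow as consequences.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Whittaker category, block, finite $W$-algebra,
quiver, cuspidal module

\smallskip
\noindent{\bf Math. Subj. Class.} 2020: 17B10, 17B35, 16G20

\section{Introduction}

Kostant \cite{K} showed that non-singular Whittaker modules over a complex
semisimple Lie algebra are governed by the center of the enveloping algebra.
For the Whittaker modules attached to an arbitrary nilpotent element, the
center is replaced by a finite $W$-algebra, by the work of Premet and
Skryabin \cite{Pr1}. Premet \cite{Pr2} found generators and relations for
this algebra in the minimal nilpotent case, and Petukhov \cite{Pe} studied
its category of finite dimensional modules outside type $A$. In type $A$,
the finite dimensional simple modules were classified by Brundan and
Kleshchev \cite{BK}. An elementary treatment for the minimal nilpotent
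element was given recently by G.~Liu and M.~Li \cite{LM}.

Cuspidal modules arise in the theory of weight modules, see \cite{F}, and
the simple ones were classified by Mathieu \cite{M}. Building on this
classification, Grantcharov and Serganova \cite{GS} proved that a cuspidal
block of $\fsl_{n+1}$ is described either by $\C[[x]]$ or by a quiver with
$n$ vertices and relations $xy=yx=0$. They compute extensions between simple
modules, construct injective objects in a completed category, and translate
them from singular to regular blocks. Mazorchuk and Stroppel \cite{MS} gave
a second proof through deformations of Brauer tree algebras.

G.~Liu and Y.~Li \cite[Theorems 19 and 20]{LL} connected the two subjects.
They proved that each block of a Whittaker category $\ch_{\one}$ of
$\fsl_{n+1}$ is equivalent to a cuspidal block, and so obtained its
description from \cite{GS}. Their proof, the only one known to us, also uses
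structure theorems for bounded weight modules, a simplicity criterion for
tensor modules, and a count of primitive ideals.

Here we compute the blocks of $\ch_{\one}$ directly. The relevant
$W$-algebra is generated by $\gl_{n-1}$, a central element, a vector $(p_i)$
and a covector $(q_i)$. We show that the central character of a finite
dimensional module bounds its $\gl_{n-1}$-weights from above and from below.
In the principal block, these bounds leave only the $n$ exterior powers of
$\C^{n-1}$. They are the vertices of the quiver, the $p_i$ and $q_i$ give
the arrows between them, and the relations come from a short calculation in
the exterior algebra. Passing to multiplicity spaces in this way is a
classical method, used by Gelfand and Ponomarev \cite{GP} for the Lorentz
group. Apart from the PBW theorem, the Harish-Chandra isomorphism and the
finite dimensional representation theory of general linear Lie algebras, the
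computation uses only the translation equivalence of \cite{BG}, which is
also used in \cite{GS,MS,LL}.

Section 2 fixes the definitions. In Section 3 we derive the known facts about
the $W$-algebra that we need, with full proofs. Section 4 contains the weight
bounds (Proposition \ref{bounds}) and the description of all blocks
(Theorem \ref{main}). It ends with the equivalence with every nonzero
cuspidal block of the same central character (Theorem \ref{cusp}).

Throughout, the ground field is $\C$, $n\geq 2$, $m=n-1$, and
$\one=(1,\dots,1)\in\C^n$. For $r,r'\in\C$, we write $r\succeq r'$ if
$r-r'\in\Z_{\geq0}$, and $r\succ r'$ if $r-r'\in\Z_{>0}$.

\section{Preliminaries}

This section introduces the categories to be compared and states the
translation theorem.

\subsection{The categories $\ch_{\one}$ and $\cc$}

Identify $\mg=\fsl_{n+1}$ with the quotient of $\gl_{n+1}$ by its center,
and let $e_{ij}$, $0\leq i,j\leq n$, be the images of the matrix units. Thus
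$\sum_{i=0}^ne_{ii}=0$, and the elements $h_i=e_{ii}$, $1\leq i\leq n$, form
a basis of a Cartan subalgebra $\mh$. With $1\leq i,j\leq n$, let $\mm$,
$\ml\cong\gl_n$ and $\mm^-$ be the spans of the $e_{0i}$, the $e_{ij}$ and
the $e_{i0}$, respectively. Put $\fp=\ml\oplus\mm^-$ and $U=U(\mg)$, and let
$Z$ be the center of $U$. We identify $\lambda\in\mh^*$ with
$(\lambda_1,\dots,\lambda_n)\in\C^n$, where $\lambda_i=\lambda(h_i)$, and
put $\lambda_0=-\lambda_1-\dots-\lambda_n$. The root lattice is $\Z^n$.

For a $\mg$-module $M$, let
$$\wh(M)=\{v\in M\mid e_{0i}v=v,\ 1\leq i\leq n\}.$$
The category $\ch_{\one}$ consists of the modules $M$ on which every
$e_{0i}-1$ is locally nilpotent and for which $\dim\wh(M)<\infty$.

The cuspidal category $\cc$ consists of the finitely generated weight
modules with finite dimensional weight spaces on which all $e_{ij}$,
$i\neq j$, are injective. Those whose weights lie in $\mu+\Z^n$ form the
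subcategory $\cc_\mu$.

\subsection{Central characters}

Let $\chi_\lambda:Z\to\C$ be the central character of the Verma module of
highest weight $\lambda$, and put
$$P_\lambda(s)=\prod_{i=0}^n(s-\lambda_i+i).$$
By the Harish-Chandra isomorphism, every character of $Z$ is some
$\chi_\lambda$, we have $\chi_\lambda=\chi_{\lambda'}$ if and only if
$P_\lambda=P_{\lambda'}$, and there is $P(s)\in Z[s]$ with
$\chi_\lambda(P(s))=P_\lambda(s)$ for all $\lambda$. The weight $\lambda$ is
\emph{integral} if all roots of $P_\lambda$ are congruent modulo $\Z$. It is
\emph{regular} if they are distinct, and \emph{singular} otherwise. For a
category $\mathcal N$ of modules, $\mathcal N^\lambda$ is the full
subcategory on which $\zeta-\chi_\lambda(\zeta)$ is locally nilpotent for
all $\zeta\in Z$.

Let $\Lambda^+=\{\lambda\in\C^n\mid\lambda_1\succeq\dots\succeq\lambda_n\}$.
For $\lambda\in\Lambda^+$, let $L(\lambda)$ be the finite dimensional simple
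$\ml$-module of highest weight $\lambda$.

\begin{lemma}\label{orbit} Let $\lambda\in\Lambda^+$.
\begin{enumerate}[$($a$)$]
\item $\chi_\lambda=\chi_{\lambda'}$ if and only if
$\lambda_1-1,\dots,\lambda_n-n$ are roots of $P_{\lambda'}$.
\item $\chi_\lambda=\chi_0$ if and only if $\lambda\in\{0,1\}^n$.
\item If $c\one$ is singular or non-integral, then
$\chi_\lambda=\chi_{c\one}$ if and only if $\lambda=c\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\lambda_1-1\succ\dots\succ\lambda_n-n$ are distinct, and the
sum of the $n+1$ roots of $P_{\lambda'}$ does not depend on $\lambda'$. This
proves (a). The roots of $P_0$ are $0,-1,\dots,-n$, and omitting $-k$ gives
$\lambda=(1^k,0^{n-k})$. The roots of $P_{c\one}$ are $c-1,\dots,c-n$ and
$-nc$. In (c), the last root either repeats one of the others or lies outside
$c+\Z$, so there is only one chain of $n$ roots.
\end{proof}

\subsection{Translation functors}

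Let $\mathcal M$ be the category of finitely generated $\mg$-modules.

\begin{theorem}[{\cite[Theorem 4.1]{BG}}]\label{translation}
Let $\lambda-\lambda'$ be integral. Suppose that whenever
$(\lambda_i-i)-(\lambda_j-j)$ is an integer, $0\leq i,j\leq n$, it has the
same sign $(+$, $0$ or $-)$ as $(\lambda'_i-i)-(\lambda'_j-j)$. Then there
are inverse equivalences between $\mathcal M^\lambda$ and
$\mathcal M^{\lambda'}$, each sending a module $M$ to a direct summand of
$M\otimes F$ for a finite dimensional $\mg$-module $F$.
\end{theorem}

The sign condition is the usual hypothesis written in coordinates. It ensures
that $\lambda+\rho$ and $\lambda'+\rho$ have the same stabilizer and are made
dominant by one element of the Weyl group, where $\rho$ is the half sum of
the positive roots.

\subsection{The quiver}\label{quiver}

Let $\Gamma_n$ be the quiver
$$
\xymatrix{
0 \ar@(ul,dl)[]_{y} \ar@<0.5ex>[r]^{x} &
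1 \ar@<0.5ex>[l]^{x} \ar@<0.5ex>[r]^{y} &
2 \ar@<0.5ex>[l]^{y} \ar@<0.5ex>[r]^{x} &
\cdots \ar@<0.5ex>[l]^{x} \ar@<0.5ex>[r] &
m \ar@<0.5ex>[l] \ar@(ur,dr)[]
}
$$
with $n$ vertices and relations $xy=yx=0$. The labels alternate from left to
right, up to and including the last loop.

We record a representation of $\Gamma_n$ as a graded space
$N=\bigoplus_{k=0}^mN_k$ with four operators. The right and left arrows give
operators $a$ and $b$ of degrees $1$ and $-1$. The operator $\alpha$ is the
loop on $N_0$ and is $ab$ elsewhere. The operator $\beta$ is the loop on
$N_m$ and is $ba$ elsewhere. Thus a representation satisfying $xy=yx=0$ is
the same as a tuple $(N,a,b,\alpha,\beta)$, with $\alpha,\beta$ of degree
$0$, such that
\begin{gather}
a^2=b^2=0,\qquad ab=\alpha\ \text{ on }N_k\ (k>0),\qquad
ba=\beta\ \text{ on }N_k\ (k<m),\label{Q1}\\
a\alpha=\beta a=0,\qquad \alpha b=b\beta=0.\label{Q2}
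\end{gather}
Away from the loops, \eqref{Q2} follows from \eqref{Q1}. These relations
imply $\alpha\beta=\beta\alpha=0$. Only powers of $x$ and powers of $y$
survive as paths, so a finite dimensional representation is locally nilpotent
if and only if $\alpha$ and $\beta$ are nilpotent. This is equivalent to the
nilpotency of $\alpha+\beta$.

\section{Generators and relations for the finite $W$-algebra}

The results of this section are known. Their proofs are short for the abelian
subalgebra $\mm$, and we include them.

\subsection{$\ch_{\one}$ and $W$-modules}

The first lemma is a form of \cite[Lemma 6]{LL}. We prove it by the standard
Taylor expansion for modules over a Weyl algebra, which is used for a similar
purpose in \cite{Liu}.

\begin{lemma}\label{free}
If all $e_{0i}-1$ are locally nilpotent on a $\mg$-module $M$, then the
action map $U(\mh)\otimes\wh(M)\to M$ is bijective.
\end{lemma}

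\begin{proof}
The operators $d_i=\log e_{0i}=-\sum_{k\geq1}(1-e_{0i})^k/k$ commute and are
locally nilpotent, and $\ker d_i=\ker(e_{0i}-1)$. From
$[e_{0i},h_j]=\delta_{ij}e_{0i}$ we get $[d_i,h_j]=\delta_{ij}$. Hence
$d_1^kh_1^k=k!$ on $\ker d_1$. If $d_1^{k+1}v=0$, it follows that $d_1^k$
kills $v-h_1^kd_1^kv/k!$. These two facts give
$M=\C[h_1]\otimes\ker d_1$. Now repeat the argument on $\ker d_1$ with
$d_2,h_2$, and so on.
\end{proof}

Let $Q=U/\sum_iU(e_{0i}-1)$, and let $v_{\one}\in Q$ be the image of $1$.
Each $e_{0i}-1$ is locally nilpotent on $Q$, and $Q$ is a free
$U(\fp)$-module on $v_{\one}$. Define
$$W=\{w\in U(\fp)\mid wv_{\one}\in\wh(Q)\}.$$
Every $v\in\wh(M)$ is the image of $v_{\one}$ under a unique homomorphism
$Q\to M$, so $W$ preserves $\wh(M)$. In particular, $W$ is an algebra, and
the rule $(uv_{\one})w=uwv_{\one}$ identifies it with
$\operatorname{End}_{\mg}(Q)^{\mathrm{op}}$. This is the finite $W$-algebra
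of the minimal nilpotent element $e_{10}+\dots+e_{n0}$. Lemma \ref{free},
applied to $Q$, gives
\begin{equation}\label{factor}
U(\fp)=U(\mh)\otimes W.
\end{equation}

For $\zeta\in Z$, define $\bar\zeta\in W$ by
$\bar\zeta v_{\one}=\zeta v_{\one}$. It acts as $\zeta$ on every $\wh(M)$, so
$\zeta\mapsto\bar\zeta$ is a homomorphism from $Z$ to the center of $W$. We
let $Z$ act on $W$-modules in this way. Write $W\md$ for the category of
finite dimensional $W$-modules, and $W^\lambda\md$ for $(W\md)^\lambda$. The
following is a case of Skryabin's equivalence \cite[Appendix]{Pr1}.

\begin{proposition}\label{skryabin}
The functor $\wh$ is an equivalence from $\ch_{\one}^\lambda$ to
$W^\lambda\md$.
\end{proposition}

\begin{proof}
By \eqref{factor}, $Q\otimes_WV=U(\mh)\otimes V$ for any $W$-module $V$, and
$1\otimes V\subseteq\wh(Q\otimes_WV)$. By Lemma \ref{free}, this inclusion is
an equality, and $Q\otimes_W\wh(M)\to M$ is bijective for
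$M\in\ch_{\one}$. Both functors respect the action of $Z$.
\end{proof}

\subsection{An explicit presentation of $W$}

The subgroup $GL_n$ in the lower right corner of $GL_{n+1}$ is transitive on
$\mm^*\setminus\{0\}$. So we can choose $g\in GL_n$ such that the new matrix
units $E_{ij}=ge_{ij}g^{-1}$ satisfy
$$E_{0r}v_{\one}=\delta_{rn}v_{\one},\qquad 1\leq r\leq n.$$
Let $\mk\cong\gl_m$ be the span of the $E_{ij}$ with $1\leq i,j\leq m$, and
let $H=\sum_{i=1}^mE_{ii}$. Define the following elements of $U(\fp)$:
\begin{align*}
p_i&=E_{i0}+\sum_{l=1}^nE_{il}E_{ln}+E_{in}(H-n) &&(1\leq i\leq n),\\
q_j&=E_{nj},\qquad R_{ij}=\sum_{l=1}^mE_{il}E_{lj}+E_{ij}(H-n)
&&(1\leq i,j\leq m),\\
z&=p_n+\frac12\sum_{l=1}^mR_{ll}.
\end{align*}

The next theorem is the type $A$ case of Premet's presentation
\cite[Theorem 1.1]{Pr2}, in other coordinates. The images of the $p_i$ and
$q_j$ in $U(\ml)$, and their commutators, appear in
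\cite[Lemmas 3.2 and 3.3]{LM}.

\begin{theorem}\label{presentation}
The algebra $W$ is generated by $z$ and $E_{ij},p_i,q_j$, $1\leq i,j\leq m$.
For any ordering of these generators, the ordered monomials form a basis of
$W$. The defining relations are those of $\mk$, the centrality of $z$, and
\begin{gather}
[E_{ij},p_l]=\delta_{jl}p_i,\qquad [E_{ij},q_l]=-\delta_{il}q_j,\label{W1}\\
[p_i,p_j]=[q_i,q_j]=0,\label{W2}\\
[p_i,q_j]=R_{ij}+\delta_{ij}\Big(\frac12\sum_{l=1}^mR_{ll}-z\Big).\label{W3}
\end{gather}
\end{theorem}

\begin{proof}
\emph{The generators lie in $W$.} An element $w\in U(\fp)$ lies in $W$ if
and only if $[E_{0r},w]v_{\one}=0$ for all $r$. For $i,j\geq1$ we have
$[E_{0r},E_{ij}]=\delta_{ri}E_{0j}$, so $\mk$ and the $q_j$ lie in $W$. Put
$T=H+E_{nn}=-E_{00}$. The commutators of $E_{0r}$ with the three summands of
$p_i$ act on $v_{\one}$ as
$$-\delta_{ri}T-E_{ir},\qquad \delta_{ri}(E_{nn}+n)+E_{ir},\qquad
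\delta_{ri}(H-n).$$
Their sum is zero, so $p_1,\dots,p_n$ and $z$ lie in $W$.

\emph{The basis.} Grade $U(\fp)$ by putting $\ml$ in degree $0$ and $\mm^-$
in degree $1$. The top components of $p_1,\dots,p_m,z$ form the basis
$E_{10},\dots,E_{n0}$ of $\mm^-$. The other $n^2-n$ generators span a
complement to $\mh$ in $\ml$, since $\mh\cap W=0$ by \eqref{factor}. By the
PBW theorem and induction on the degree, the ordered monomials in the
generators form a basis of the left $U(\mh)$-module $U(\fp)$. By
\eqref{factor}, they form a basis of $W$. Their top components are linearly
independent, so an element of degree at most $d$ involves only monomials of
degree at most $d$.

\emph{The relations.} The relations \eqref{W1} and $[q_i,q_j]=0$ are
immediate. The element $[p_i,p_j]$ has degree at most $1$, since $\mm^-$ is
abelian. It also has eigenvalue $2$ for $\ad H$, and a monomial with this
eigenvalue contains at least two factors $p_l$. Hence $[p_i,p_j]=0$. The
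commutators of $q_j$ with the three summands of $p_i$ are
$$\delta_{ij}E_{n0},\qquad
\sum_{l=1}^n(\delta_{ij}E_{nl}E_{ln}-E_{il}E_{lj}),\qquad
(\delta_{ij}E_{nn}-E_{ij})(H-n)+E_{in}E_{nj}.$$
Thus $[q_j,p_i]=\delta_{ij}p_n-R_{ij}$, which is \eqref{W3}.

Next consider the Casimir element $\Omega=\sum_{i,j=0}^nE_{ij}E_{ji}\in Z$.
Its terms containing the index $0$ act on $v_{\one}$ as
$2E_{n0}+T^2-(n+1)T$. The remaining terms containing the index $n$ add up to
$2\sum_{l=1}^nE_{nl}E_{ln}-E_{nn}^2+H-mE_{nn}$. Adding
$\sum_{i,j=1}^mE_{ij}E_{ji}$, we find $\bar\Omega=2z$. So $z$ is central.

Finally, by induction on the number of letters $p_i,q_j$, the listed
relations rewrite any word as a combination of ordered monomials with the
$q_j$ on the left and the $p_i$ on the right. Hence they are defining
relations.
\end{proof}

\section{The blocks of $\ch_{\one}$}

We first recognize certain blocks of $W\md$ by their $\mk$-weights. We then
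solve the relations of Theorem \ref{presentation} in those blocks, and reach
the others by translation.

\subsection{Bounds for the weights of a $W$-module}

We read off the central character of a module at both of its ends. This is an
elementary case of the highest weight theory of finite $W$-algebras, see
\cite{BGK,BK,LM}.

\begin{lemma}\label{ends}
Let $V$ be a $W$-module on which $Z$ acts by $\chi_{\lambda'}$, and let
$v\in V$ be a $\mk$-highest weight vector of weight $(\mu_1,\dots,\mu_m)$.
\begin{enumerate}[$($a$)$]
\item If $p_1v=\dots=p_mv=0$, then $P_{\lambda'}(\mu_i-i)=0$ for
$1\leq i\leq m$.
\item If $q_1v=\dots=q_mv=0$, then $P_{\lambda'}(\mu_i-i-1)=0$ for
$1\leq i\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eta$ be the scalar by which $z=\bar\Omega/2$ acts. Order the
generators in three groups: first the $q_j$ and the $E_{ij}$ with $i>j$, then
$z$ and the $E_{ii}$, and last the $p_i$ and the $E_{ij}$ with $i<j$. For
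$\zeta\in Z$, the element $\bar\zeta$ is a combination of ordered monomials
of $\mk$-weight zero. Such a monomial either involves only the middle group,
or ends with a generator from the last group and kills $v$. So
$\chi_{\lambda'}(\zeta)$ is given by a polynomial in $(\mu,\eta)$ which does
not depend on $V$ or $v$. In particular,
$$P_{\lambda'}(\mu_i-i)=f_i(\mu,\eta)$$
for a universal polynomial $f_i$. We show that $f_i=0$ by evaluating it on
examples.

For $\lambda\in\Lambda^+$, let $\mm^-$ act by zero on $L(\lambda)$, and
restrict from $U(\fp)$ to $W$. By the PBW theorem, each $\zeta\in Z$ lies in
$\zeta_0+\mm^-U\mm$ for some $\zeta_0\in U(\ml)$. Then
$\bar\zeta\in\zeta_0+\mm^-U(\fp)$, so $\bar\zeta$ acts on $L(\lambda)$ as
$\zeta_0$. This is also the action of $\zeta$ on the subspace
$1\otimes L(\lambda)$ of the highest weight module
$U\otimes_{U(\ml+\mm)}L(\lambda)$, where $\mm L(\lambda)=0$. Hence $Z$ acts
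on the $W$-module $L(\lambda)$ by $\chi_\lambda$, and
$$\eta=\tfrac12\chi_\lambda(\Omega)
=\tfrac12\sum_{i=0}^n\lambda_i(\lambda_i-2i).$$
This has degree two in each of $\lambda_1,\dots,\lambda_n$.

Conjugation by $g$ is inner on $\ml$, so $L(\lambda)$ also has highest weight
$\lambda$ with respect to the $E_{ij}$. Its highest weight vector is killed
by $p_1,\dots,p_m$ and has $\mu=(\lambda_1,\dots,\lambda_m)$. Thus
$f_i(\mu,\eta)=P_\lambda(\lambda_i-i)=0$. Every $\mu$ with
$\mu_1\succeq\dots\succeq\mu_m$ occurs in this way with infinitely many
values of $\eta$. These pairs are Zariski dense, so $f_i=0$.

(b) Interchange the $p_i$ and the $q_i$ in the ordering. As examples, use the
highest weight vectors of the modules $L(\lambda)$ for the order
$n,1,\dots,m$ of the indices. They are killed by all $q_j=E_{nj}$ and have
$\mu=(\lambda_2,\dots,\lambda_n)$. So $\mu_i-i-1=\lambda_{i+1}-(i+1)$ is a
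root of $P_\lambda$, and the same density argument applies.
\end{proof}

For $V\in W\md$, let $\Spec V$ be the set of all eigenvalues of
$E_{11},\dots,E_{mm}$ on $V$.

\begin{proposition}\label{bounds}
If $V\in W\md$ is simple, then $Z$ acts on $V$ by $\chi_\lambda$ for some
$\lambda\in\Lambda^+$ such that
$$\{\lambda_1,\dots,\lambda_n\}\subseteq\Spec V\subseteq
\{r\in\C\mid\lambda_1\succeq r\succeq\lambda_n\}.$$
\end{proposition}

\begin{proof}
By Schur's lemma, $Z$ acts by some $\chi_{\lambda'}$. Take eigenvalues of $H$
with the largest and the smallest real part. In their eigenspaces choose
$\mk$-highest weight vectors $v^+$ and $v^-$, of weights $\mu$ and $\nu$. By
\eqref{W1}, the $p_i$ kill $v^+$ and the $q_i$ kill $v^-$. By
Theorem \ref{presentation},
$$V=\C[q_1,\dots,q_m]\,U(\mk)v^+=\C[p_1,\dots,p_m]\,U(\mk)v^-.$$
The eigenvalues of $E_{ii}$ on $U(\mk)v^+$ are $\preceq\mu_1$, and each $q_j$
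lowers them by $0$ or $1$. Those on $U(\mk)v^-$ are $\succeq\nu_m$, and each
$p_j$ raises them by $0$ or $1$. So $\mu_1\succeq r\succeq\nu_m$ for all
$r\in\Spec V$. In particular, $\lambda=(\mu_1,\dots,\mu_m,\nu_m)$ lies in
$\Lambda^+$, and both inclusions hold. By Lemma \ref{ends}, the numbers
$\lambda_i-i$, $1\leq i\leq n$, are roots of $P_{\lambda'}$. Now apply
Lemma \ref{orbit}(a).
\end{proof}

\begin{corollary}\label{spec} Let $V\in W\md$.
\begin{enumerate}[$($a$)$]
\item $V\in W^0\md$ if and only if $\Spec V\subseteq\{0,1\}$.
\item If $c\one$ is singular or non-integral, then $V\in W^{c\one}\md$ if and
only if $\Spec V\subseteq\{c\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each condition can be tested on composition factors. For simple modules,
combine Proposition \ref{bounds} with Lemma \ref{orbit}(b) and (c).
\end{proof}

\subsection{The basic blocks}

\begin{proposition}\label{singular}
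If $c\one$ is singular or non-integral, then $W^{c\one}\md$ is equivalent to
the category of finite dimensional $\C[[x]]$-modules.
\end{proposition}

\begin{proof}
By Corollary \ref{spec}, we must describe the modules $V$ with
$\Spec V\subseteq\{c\}$. On such a module $[\mk,\mk]$ has only the weight
zero, so it acts trivially. Hence $E_{ij}=\delta_{ij}t$ on $V$, with $t-c$
nilpotent. The $p_i$ and $q_i$ shift the generalized eigenvalue of $H$, so
they act by zero. Then $R_{ij}=\delta_{ij}n(t^2-t)$, and \eqref{W3} says that
$z=\binom{n+1}{2}(t^2-t)$. Conversely, these formulas satisfy all the
defining relations for any operator $t$. The equivalence is given by
$x=t-c$.
\end{proof}

\begin{proposition}\label{principal}
The category $W^0\md$ is equivalent to the category of finite dimensional
locally nilpotent representations of $\Gamma_n$.
\end{proposition}

\begin{proof}
By Corollary \ref{spec}, we must describe the modules $V$ with
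$\Spec V\subseteq\{0,1\}$. Write $\ext{k}$ for the $k$-th exterior power of
$\C^m$. Let $\xi_i$ and $\partial_i$ be exterior multiplication by the $i$-th
basis vector and contraction with its dual, so that
$\xi_i\partial_j+\partial_j\xi_i=\delta_{ij}$.

\emph{Step 1: multiplicity spaces.} Let $mt$ be the nilpotent part of $H$ on
$V$. Every generator of $W$ is an eigenvector of $\ad H$, so $t$ commutes
with $W$. The operators $E_{ij}-\delta_{ij}t$ make $V$ a semisimple
$\gl_m$-module with weights in $\{0,1\}^m$. Therefore, functorially in $V$,
$$V=\bigoplus_{k=0}^m\ext{k}\otimes N_k,\qquad
E_{ij}=\xi_i\partial_j\otimes1+\delta_{ij}\otimes t,$$
where $t$ and $z$ act through the multiplicity spaces $N_k$. The module
$\ext{k+1}$ occurs exactly once in $\C^m\otimes\ext{k}$, and $\ext{k}$ occurs
exactly once in $(\C^m)^*\otimes\ext{k+1}$, for $0\le k<m$. So \eqref{W1}
says that
$$p_i=\xi_i\otimes a,\qquad q_j=\partial_j\otimes b$$
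for unique operators $a,b$ of degrees $1,-1$ on $N=\bigoplus_kN_k$. Thus
$W^0\md$ is equivalent to the category of finite dimensional tuples
$(N,a,b,t,z)$ such that
\begin{enumerate}[(i)]
\item the relations \eqref{W2} and \eqref{W3} hold;
\item $t$ and $z$ commute with $a$ and $b$;
\item $t$ is nilpotent and commutes with $z$.
\end{enumerate}
Replace $t,z$ by the operators $\alpha,\beta$ defined on $N_k$ by the
invertible substitution
\begin{equation}\label{subst}
\alpha+\beta=(n+1)t,\qquad
k\alpha+(k+1)\beta=z-\tbinom{n+1}{2}(t^2-t).
\end{equation}

\emph{Step 2: condition {\rm(i)} is equivalent to \eqref{Q1}.} We have
$[p_i,p_j]=2\xi_i\xi_j\otimes a^2$ and
$[q_i,q_j]=2\partial_i\partial_j\otimes b^2$. So \eqref{W2} means that
$a^2=b^2=0$. On $\ext{k}$ we have $\sum_l\xi_l\partial_l=k$ and
$\sum_l\xi_i\partial_l\xi_l\partial_j=(n-k)\xi_i\partial_j$. On
$\ext{k}\otimes N_k$, where $H=k+mt$, it follows that
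$$R_{ij}=\xi_i\partial_j\otimes(n+1)t+\delta_{ij}\big(kt+n(t^2-t)\big),
\qquad \frac12\sum_{l=1}^mR_{ll}=nkt+\tbinom n2(t^2-t).$$
By \eqref{subst}, the right side of \eqref{W3} is therefore
$\xi_i\partial_j\otimes(\alpha+\beta)-\delta_{ij}\otimes\beta$. So \eqref{W3}
reads
$$\xi_i\partial_j\otimes ab-\partial_j\xi_i\otimes ba
=\xi_i\partial_j\otimes\alpha-\partial_j\xi_i\otimes\beta.$$
The operators $\xi_i\partial_i$ and $\partial_i\xi_i$ are complementary
projections of $\ext{k}$. The first is nonzero for $k>0$, and the second for
$k<m$. Hence \eqref{W3} forces $ab=\alpha$ for $k>0$ and $ba=\beta$ for
$k<m$. The converse holds because $\partial_j$ kills $\ext{0}$ and $\xi_i$
kills $\ext{m}$.

\emph{Step 3: given \eqref{Q1}, condition {\rm(ii)} is equivalent to
\eqref{Q2}.} In (ii) we may replace $t,z$ by the two left sides in
\eqref{subst}. Let $k<m$. On $N_k$ we have $a\beta=aba=\alpha a$, so
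commutation with $a$ reduces to
$$a\alpha=\beta a,\qquad k\,a\alpha=(k+2)\,\beta a.$$
On $N_{k+1}$ we have $b\alpha=bab=\beta b$, so commutation with $b$ reduces
to
$$\alpha b=b\beta,\qquad k\,\alpha b=(k+2)\,b\beta.$$
These equations hold exactly when all four products vanish.

Finally, \eqref{Q1} and \eqref{Q2} give $\alpha\beta=\beta\alpha=0$, so $t$
and $z$ commute automatically. Condition (iii) then says that $\alpha+\beta$
is nilpotent. By Subsection \ref{quiver}, our tuples are precisely the finite
dimensional locally nilpotent representations of $\Gamma_n$, with the same
morphisms.
\end{proof}

\subsection{All blocks of $\ch_{\one}$}

The following reduction is the same as in \cite{GS,LL}.

\begin{lemma}\label{reduce}
For $\lambda\in\Lambda^+$, there are $c\in\C$ and equivalences
$\ch_{\one}^\lambda\simeq\ch_{\one}^{c\one}$ and
$\cc^\lambda\simeq\cc^{c\one}$. Here $c=0$ if $\lambda$ is regular integral,
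and otherwise $c\one$ is singular or non-integral.
\end{lemma}

\begin{proof}
By Lemma \ref{free}, $\ch_{\one}\subseteq\mathcal M$. A finite dimensional
$\mg$-module $F$ has a filtration with trivial quotients over $\mm$, and also
over each root space. Hence $\ch_{\one}$ and $\cc$ are stable under tensoring
with $F$. They are also stable under taking direct summands. So it suffices
to apply Theorem \ref{translation} with $\lambda'=c\one$ for a suitable $c$.

If $\lambda$ is non-integral, then $\lambda_0-\lambda_1\notin\Z$, and we take
$c=(\lambda_1-\lambda_0)/(n+1)$. If $\lambda$ is singular integral, then
$\lambda_0=\lambda_k-k$ for some $k\geq1$. We take $c=k/(n+1)$, so that
$\lambda'_0=\lambda'_k-k$. If $\lambda$ is regular integral, we first replace
it by the weight with the same central character for which
$\lambda_0\succ\lambda_1-1\succ\dots\succ\lambda_n-n$, and take $c=0$.
\end{proof}

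We now obtain \cite[Theorem 20]{LL}. The assumption that the block is nonzero
is implicit there, and we make it explicit.

\begin{theorem}\label{main}
Let $\lambda\in\mh^*$. The category $\ch_{\one}^\lambda$ is nonzero if and
only if $\chi_\lambda=\chi_{\lambda'}$ for some $\lambda'\in\Lambda^+$. In
that case it is equivalent to
\begin{enumerate}[$($a$)$]
\item the category of finite dimensional $\C[[x]]$-modules, when $\lambda$ is
singular or non-integral;
\item the category of finite dimensional locally nilpotent representations of
the quiver $\Gamma_n$ with relations $xy=yx=0$, when $\lambda$ is regular
integral.
\end{enumerate}
The same statements hold for $W^\lambda\md$.
\end{theorem}

\begin{proof}
By Proposition \ref{skryabin}, $\ch_{\one}^\lambda\simeq W^\lambda\md$. If
this category is nonzero, then $\lambda'$ exists by
Proposition \ref{bounds}. If $\lambda'$ exists, then Lemma \ref{reduce} and
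Propositions \ref{singular} and \ref{principal} give (a) and (b), and in
particular the category is nonzero.
\end{proof}

\subsection{The equivalence with cuspidal blocks}

It remains to recover \cite[Theorem 19]{LL}. The realization of $W$ as a
centralizer in Step 1 below is due to \cite{LL}, and the modules in Step 3
are those of Britten and Lemire \cite{BL}.

\begin{theorem}\label{cusp}
Every nonzero category $\cc_\mu^\lambda$ is equivalent to
$\ch_{\one}^\lambda$. If $\ch_{\one}^\lambda\neq0$, then
$\cc_\mu^\lambda\neq0$ for some $\mu$.
\end{theorem}

\begin{proof}
\emph{Step 1: localization.} The $e_{0i}$ commute and are locally
ad-nilpotent, so they generate an Ore subset $S$ of $U$, see
\cite[Lemma 4.2]{M}. For $\br\in\Z^n$, the element
$e^{\br}=e_{01}^{r_1}\cdots e_{0n}^{r_n}$ of the localization $U_S$ has
weight $-\br$. If $A$ is the weight zero subalgebra of $U_S$, then
$$U_S=\bigoplus_{\br\in\Z^n}U(\fp)e^{\br}=\bigoplus_{\br\in\Z^n}e^{\br}A.$$
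The $e_{0i}$ are invertible on $Q$. By the first decomposition, the map
$A\to Q$, $u\mapsto uv_{\one}$, is bijective. It turns conjugation by
$e_{0i}$ into the action of $e_{0i}$, so it maps the centralizer $W'$ of
$\mm$ in $A$ onto $\wh(Q)=Wv_{\one}$. Lemma \ref{free} now gives
$A=U(\mh)\otimes W'$. Corresponding elements of $W'$ and $W$ agree on
$v_{\one}$, and hence on all of $\wh(Q)$. Thus $W'\cong W$ as algebras, with
$\zeta\mapsto\bar\zeta$ for $\zeta\in Z$.

Let $\cd_\mu$ be the category of weight $U_S$-modules with finite dimensional
weight spaces and weights in $\mu+\Z^n$. By the second decomposition,
$M\mapsto M_\mu$ is an equivalence $\cd_\mu^\lambda\simeq W^\lambda\md$. Its
inverse is $V\mapsto U_S\otimes_AV$, where $\mh$ acts on $V$ by $\mu$.

\emph{Step 2: $\cc_\mu^\lambda$ is either zero or all of $\cd_\mu^\lambda$.}
Root vectors are bijective on cuspidal modules, so
$\cc_\mu\subseteq\cd_\mu$. All weight spaces of a module $M\in\cd_\mu$ have
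the same dimension. So a root vector is injective on $M$ if and only if it is
bijective, and this holds if and only if it is bijective on every composition
factor of $M$ in $\cd_\mu$. If all root vectors are bijective, then
$M=UM_\mu$ is cuspidal. By Theorem \ref{main}, any two non-isomorphic simple
objects of $\cd_\mu^\lambda$ are linked by a chain of non-split extensions.
It therefore suffices to show that an exact sequence
$$0\to M'\to M\to M''\to0$$
in $\cd_\mu$ splits when $M',M''$ are simple and exactly one of them is
cuspidal.

Passing to restricted duals, which lie in $\cd_{-\mu}$, we may assume that
$M'$ is the cuspidal one. Some root vector $e$ is not injective on $M$. The
vectors killed by a power of $e$ form a nonzero $\mg$-submodule $K$ with
$K\cap M'=0$. Every element of $U_SK$ is carried into $K$ by an element of
$S$, so $U_SK\cap M'=0$ as well. Since $M''$ is simple, $M=M'\oplus U_SK$.

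\emph{Step 3: existence of $\mu$.} A cuspidal module is a direct sum of
objects of the categories $\cc_\mu$. By Theorem \ref{main} and
Lemma \ref{reduce}, it is thus enough to show that $\cc^{c\one}\neq0$ for all
$c$. Choose $\nu\in(\C\setminus\Z)^{n+1}$ with coordinate sum
$|\nu|=-(n+1)c$. Let $e_{ij}$, $i\neq j$, act as $x_i\,\partial/\partial x_j$
on the span of the monomials $x_0^{\kappa_0}\cdots x_n^{\kappa_n}$ with
$\kappa\in\nu+\Z^{n+1}$ and $|\kappa|=|\nu|$. This module is cuspidal.

For arbitrary $\kappa\in\C^{n+1}$, an element $\zeta\in Z$ multiplies
$x^\kappa$ by a polynomial in $\kappa$. For $\kappa\in\Z_{\geq0}^{n+1}$, the
monomial lies in a symmetric power of $\C^{n+1}$, whose highest weight is
$c'\one$ with $c'=-|\kappa|/(n+1)$. So the polynomial equals
$\chi_{c'\one}(\zeta)$ for these $\kappa$, and hence for all $\kappa$. Our
module therefore lies in $\cc^{c\one}$.
\end{proof}

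Theorems \ref{main} and \ref{cusp} together describe every nonzero block
$\cc_\mu^\lambda$. This recovers \cite[Theorem 1.1]{GS} for $n\geq2$.

\begin{thebibliography}{BGK}

\bibitem[BG]{BG} J.~Bernstein, S.~Gelfand, Tensor products of finite and
infinite dimensional representations of semisimple Lie algebras, Compositio
Math. 41 (1980), 245--285.

\bibitem[BL]{BL} D.~Britten, F.~Lemire, A classification of simple Lie
modules having a 1-dimensional weight space, Trans. Amer. Math. Soc. 299
(1987), 683--697.

\bibitem[BGK]{BGK} J.~Brundan, S.~Goodwin, A.~Kleshchev, Highest weight
theory for finite $W$-algebras, Int. Math. Res. Not. IMRN (2008), no.~15.

\bibitem[BK]{BK} J.~Brundan, A.~Kleshchev, Representations of shifted
Yangians and finite $W$-algebras, Mem. Amer. Math. Soc. 196 (2008), no.~918.

\bibitem[F]{F} S.~Fernando, Lie algebra modules with finite-dimensional
weight spaces. I, Trans. Amer. Math. Soc. 322 (1990), 757--781.

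\bibitem[GP]{GP} I.~Gelfand, V.~Ponomarev, Indecomposable representations of
the Lorentz group, Russian Math. Surveys 23 (1968), no.~2, 1--58.

\bibitem[GS]{GS} D.~Grantcharov, V.~Serganova, Cuspidal representations of
$\fsl(n+1)$, Adv. Math. 224 (2010), 1517--1547.

\bibitem[K]{K} B.~Kostant, On Whittaker vectors and representation theory,
Invent. Math. 48 (1978), 101--184.

\bibitem[Liu]{Liu} G.~Liu, Root vector localization and minimal nilpotent
finite $W$-algebras, arXiv:2611.05855.

\bibitem[LM]{LM} G.~Liu, M.~Li, Irreducible cuspidal $\fsl_{n+1}$-modules
from finite-dimensional modules over the minimal nilpotent finite
$W$-algebra, arXiv:2505.19417.

\bibitem[LL]{LL} G.~Liu, Y.~Li, Whittaker categories and the minimal
nilpotent finite $W$-algebras for $\fsl_{n+1}$, Math. Z. 306 (2024),
Article 65; arXiv:2304.08791.

\bibitem[M]{M} O.~Mathieu, Classification of irreducible weight modules,
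Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[MS]{MS} V.~Mazorchuk, C.~Stroppel, Cuspidal $\fsl_n$-modules and
deformations of certain Brauer tree algebras, Adv. Math. 228 (2011),
1008--1042.

\bibitem[Pe]{Pe} A.~Petukhov, Finite-dimensional representations of minimal
nilpotent $W$-algebras and zigzag algebras, Represent. Theory 22 (2018),
223--245.

\bibitem[Pr1]{Pr1} A.~Premet, Special transverse slices and their enveloping
algebras, with an appendix by S.~Skryabin, Adv. Math. 170 (2002), 1--55.

\bibitem[Pr2]{Pr2} A.~Premet, Enveloping algebras of Slodowy slices and the
Joseph ideal, J. Eur. Math. Soc. 9 (2007), 487--543.

\end{thebibliography}

\end{document}
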